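\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Equivariant $K$-theory of Toric Varieties]{The Equivariant
$K$-theory of Toric Varieties via Unipotence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Au, Huang and Walker for the
$K$-theory of graded projective modules over a monoid ring, and hence
for the equivariant $K$-theory of an affine toric variety. The proof
neither classifies nor filters projective modules. It observes that
extension of scalars and passage to homogeneous components compose, in
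either order, to a unipotent map on $K$-groups. We also give a brief
deduction of the theorem of Vezzosi and Vistoli on smooth toric
varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be a split torus with character group $M$, let $R$ be a
commutative ring, and let $U_{\sigma,R}$ be the affine toric $R$-scheme
of a cone $\sigma$. Au, Huang and Walker \cite{AHW} proved that,
whether or not $\sigma$ is smooth,
\begin{equation} \label{Eaffine}
K_q^T(U_{\sigma,R}) \cong K_q(R) \otimes_\Z \Z[M_\sigma],
\qquad M_\sigma = M/(\sigma^\perp \cap M).
\end{equation}
This is a case of their main theorem, which computes the graded
$K$-theory of $R[A]$ for any submonoid $A$ of any abelian group. Our
first purpose is to give a simpler proof of that theorem, stated below
as Theorem \ref{Main}.

The earlier proofs known to us follow Quillen's treatment of positively
graded rings \cite[p.~107]{Quillen}. They take a projective module
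apart according to the degrees of its generators, and the work lies in
showing that the pieces are projective, functorial, and extended from
$R$. In \cite{AHW} the graded projective modules are first classified,
by a graded Nakayama Lemma, and the degrees are then split off one at a
time. The related results of \cite{HH, Hu} also rest on a
classification and a filtration. H\"uttemann and Zhang
\cite[Corollary 12.10]{HZ} recover and generalize the theorem without
Nakayama's Lemma. They split the idempotents of a category of
triangular matrices and then induct on the number of blocks.

We do not take modules apart at all. After restricting to finitely many
degrees, we pair the functor $L$ that is to induce the isomorphism with
the functor $E$ that lists the homogeneous components of a module. On
$K$-groups, $EL$ and $LE$ are both of the form $1 + \text{nilpotent}$,
and the theorem follows. The restriction to finitely many degrees and
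the use of the Additivity Theorem are as in \cite{Quillen, AHW}. The
two nilpotent operators are familiar from other settings: one is the
operator $\zeta - 1$ in the theory of M\"obius inversion \cite{Rota},
and the other produces the syzygies of the normalized bar resolution.
Our contribution is to use them in place of the structure theory of
projective modules.

Our second purpose is to shorten the passage from \eqref{Eaffine} to
the theorem of Vezzosi and Vistoli \cite[Theorem 6.2]{VV} on smooth
toric varieties, which is the other result of \cite{AHW}; see Theorem
\ref{Smooth}. The deduction in \cite{AHW} uses a flasqueness theorem of
Baggio \cite{Baggio}, sheaf cohomology, and a descent spectral
sequence. We use an elementary decomposition of Laurent polynomial
rings, which appears in work of Uma \cite[Lemma 2.8]{Uma}, and the
Mayer--Vietoris sequence.

\section{Graded projective modules over a monoid ring}

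Let $R$ be a commutative ring, $M$ an abelian group, and $A \subset M$
a submonoid. The monoid ring $B = R[A] = \bigoplus_{a \in A} R\chi^a$
is $M$-graded, with $\chi^a$ in degree $a$. We write $B[m]$ for the
graded free module on one generator of degree $m$, so that
$B[m]_w = B_{w-m}$. Let $\cP(R)$ be the category of finitely generated
projective $R$-modules. Let $\cP^M(B)$ be the category of finitely
generated $M$-graded $B$-modules that are projective, with
degree-preserving maps, and let $K_q^M(B)$, $q \geq 0$, be its
$K$-groups. Put $U(A) = A \cap (-A)$, and choose a set $S \subset M$ of
representatives for $M/U(A)$.

\begin{theorem}[{\cite[Theorem 1]{AHW}}] \label{Main}
For every $q$, the functors $V \mapsto V \otimes_R B[s]$ from $\cP(R)$
to $\cP^M(B)$, for $s \in S$, induce an isomorphism
$$
K_q(R) \otimes_\Z \Z[M/U(A)] = \bigoplus_{s \in S} K_q(R)
\xrightarrow{\ \cong\ } K_q^M(B).
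$$
\end{theorem}

We use two facts from \cite[\S\S 2--3]{Quillen}. The first is that
$K_q$ commutes with finite products and filtered colimits of exact
categories. The second is the Additivity Theorem: if
$0 \to G' \to G \to G'' \to 0$ is an exact sequence of exact functors,
then $G_* = G'_* + G''_*$ on $K_q$. We also need the following standard
lemma.

\begin{lemma} \label{Split}
Let $P \in \cP^M(B)$. Every graded surjection onto $P$ has a graded
section, and $P_m \in \cP(R)$ for all $m \in M$.
\end{lemma}

\begin{proof}
Take a $B$-linear section $j$, ignoring the grading. Sending
$x \in P_m$ to the degree $m$ component of $j(x)$ defines a graded
$B$-linear section. In particular, $P$ is a graded summand of a finite
direct sum of modules $B[w]$. Each $B[w]_m$ is $R$ or $0$, so $P_m$ is
a summand of a finitely generated free $R$-module.
\end{proof}

Thus short exact sequences in $\cP^M(B)$ split, as they do in $\cP(R)$,
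and all the additive functors below are exact.

\begin{proof}[Proof of Theorem \ref{Main}]
For a finite set $F \subset S$, let $\cP_F \subset \cP^M(B)$ be the
full subcategory of modules generated by elements with degrees in $F$.
It is closed under finite direct sums and summands. Multiplying a
homogeneous generator by a suitable unit $\chi^u$, $u \in U(A)$, moves
its degree into $S$, so $\cP^M(B)$ is the filtered union of the
$\cP_F$. Define
\begin{align*}
L &\colon \cP(R)^F \to \cP_F, &
LV &= \textstyle\bigoplus_{s \in F} V_s \otimes_R B[s], \\
E &\colon \cP_F \to \cP(R)^F, &
EP &= (P_s)_{s \in F}.
\end{align*}
The map in the theorem is the colimit over $F$ of the maps $L_*$, so it
suffices to show that $L_*$ is bijective for each $F$. Let $n = \# F$.

We first compute $EL$. For $s,t \in F$, write $t \leq s$ if
$s - t \in A$. This is a partial order, because distinct elements of
$F$ are distinct modulo $U(A)$. Since $B[t]_s$ is $R\chi^{s-t}$ if
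$t \leq s$ and is zero otherwise, we have
\begin{equation} \label{EL}
EL \cong \id \oplus N, \qquad \text{where } \
(NV)_s = \bigoplus_{t \in F,\ t < s} V_t.
\end{equation}
There is no strictly increasing chain of $n+1$ elements in $F$, so
$N^n = 0$.

Next we compute $LE$. For $P \in \cP_F$, the multiplication map
$LEP \to P$, $x \otimes b \mapsto bx$, is onto by the definition of
$\cP_F$. Its kernel $\Omega P$ is a summand of $LEP$ by Lemma
\ref{Split}, and so lies in $\cP_F$. This gives an exact sequence of
additive endofunctors of $\cP_F$:
\begin{equation} \label{LE}
0 \to \Omega \to LE \to \id \to 0.
\end{equation}
By \eqref{EL}, in degree $s \in F$ the multiplication map has the form
$$
P_s \oplus (NEP)_s \to P_s,
$$
and it is the identity on the first summand. Its kernel therefore
projects isomorphically onto the second summand; that is,
$E\Omega P \cong NEP$. Iterating, we get
$E \Omega^n P \cong N^n EP = 0$. As $\Omega^n P$ is generated by its
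components with degrees in $F$, it follows that $\Omega^n = 0$.

The Additivity Theorem, applied to \eqref{EL} and \eqref{LE}, gives
$$
E_* L_* = 1 + N_* \qquad \text{and} \qquad L_* E_* = 1 + \Omega_*.
$$
Both maps are invertible, since $N_*$ and $\Omega_*$ are nilpotent.
Hence $L_*$ is injective and surjective.
\end{proof}

\begin{remark}
The proof also gives the inverse map, namely
$$
L_*^{-1} = (1 - N_* + N_*^2 - \cdots)\, E_*.
$$
In other words, the $s$-coordinate of $\alpha \in K_q(\cP_F)$ is
$\sum_{t \leq s} \mu(t,s) (E_*\alpha)_t$, where $\mu$ is the M\"obius
function of the poset $F$.

The functor $E$ is available because each component of $B$ is finitely
generated and projective over $R$. This can fail for the more general
rings of \cite{Quillen, HH, Hu, HZ}, and we do not claim to reprove the
results about those rings.
\end{remark}

\section{Affine Toric Varieties}

From now on $M$ is a lattice and $T = \Spec \Z[M]$. A cone means a
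strongly convex rational polyhedral cone in $\Hom(M,\mathbb{R})$, and
our toric notation is that of \cite{Fulton}. For a cone $\sigma$, put
$U_{\sigma,R} = \Spec R[\sigma^\vee \cap M]$.

\begin{theorem}[{\cite[Theorem 4]{AHW}}] \label{Affine}
For every commutative ring $R$, every cone $\sigma$ and every $q$,
there is an isomorphism
$$
K_q^T(U_{\sigma,R}) \cong K_q(R) \otimes_\Z \Z[M_\sigma].
$$
It is natural in $R$, and it identifies restriction to a face $\tau$ of
$\sigma$ with the map induced by the quotient $M_\sigma \to M_\tau$.
\end{theorem}

\begin{proof}
Let $A = \sigma^\vee \cap M$, so that $U(A) = \sigma^\perp \cap M$. The
category of equivariant vector bundles on $U_{\sigma,R}$ is equivalent
to $\cP^M(R[A])$, and Theorem \ref{Main} gives the isomorphism. Since
$R[A][m] \cong R[A][m+u]$ for $u \in U(A)$, on the summand indexed by a
coset the isomorphism is induced by $V \mapsto V \otimes_R R[A][m]$ for
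\emph{any} $m$ in that coset. These functors commute with extension of
scalars in both $R$ and $A$, which proves the last sentence.
\end{proof}

\section{Smooth Toric Varieties}

Let $k$ be a field and $X = X(\Delta)$ the toric $k$-variety of a
smooth fan $\Delta$, with affine charts $U_\sigma = U_{\sigma,k}$. As
in \cite{AHW}, we regard $\Delta$ as a finite topological space whose
open sets are the subfans. We write $\tau \preceq \sigma$ if $\tau$ is
a face of $\sigma$, and $\langle \sigma \rangle$ for the fan of faces
of $\sigma$. Fix a total order $<$ on the maximal cones of $\Delta$.
The cover of $X$ by their charts has the augmented \v{C}ech complex
\begin{equation} \label{Cech}
0 \to K_q^T(X) \to \bigoplus_{\sigma_0} K_q^T(U_{\sigma_0}) \to
\bigoplus_{\sigma_0 < \sigma_1} K_q^T(U_{\sigma_0 \cap \sigma_1})
\to \cdots,
\end{equation}
whose terms after $K_q^T(X)$ are given by Theorem \ref{Affine}.

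\begin{theorem}[{\cite[Theorem 6.2]{VV}, \cite[Theorem 6]{AHW}}]
\label{Smooth}
For every $q$, the presheaf $\Lambda \mapsto K_q^T(X(\Lambda))$ on
$\Delta$ is a flasque sheaf, the complex \eqref{Cech} is exact, and
$K_q^T(X) \cong K_q(k) \otimes_\Z K_0^T(X)$.
\end{theorem}

The one further input is the Mayer--Vietoris sequence. If a smooth
$T$-variety $Y$ is the union of invariant open sets $Y_1$ and $Y_2$,
there is a long exact sequence
\begin{multline} \label{MV}
\cdots \to K_{q+1}^T(Y_1) \oplus K_{q+1}^T(Y_2) \to
K_{q+1}^T(Y_1 \cap Y_2) \to K_q^T(Y) \\
\to K_q^T(Y_1) \oplus K_q^T(Y_2) \to K_q^T(Y_1 \cap Y_2).
\end{multline}
Indeed, Thomason \cite{Thomason} shows that on smooth varieties $K^T$
agrees with the $K$-theory of equivariant coherent sheaves, and that
the latter has a localization sequence for every invariant closed
subscheme. Comparing the sequences for $Y \setminus Y_1$, viewed in $Y$
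and in $Y_2$, gives \eqref{MV}.

\begin{proof}[Proof of Theorem \ref{Smooth}]
Let $\sigma(1)$ be the set of rays of a cone $\sigma \in \Delta$. Since
$\sigma$ is smooth, its faces correspond to the subsets of $\sigma(1)$,
and pairing with the primitive ray generators identifies $M_\sigma$
with $\Z^{\sigma(1)}$. Thus
$\Z[M_\sigma] = \bigotimes_{\rho \in \sigma(1)} \Z[x_\rho^{\pm 1}]$,
and restriction to a face sets $x_\rho = 1$ for the rays not in that
face. Writing each factor as $\Z \oplus (1-x_\rho)\Z[x_\rho^{\pm 1}]$
and expanding, we obtain (compare \cite[Lemma 2.8]{Uma})
$$
\Z[M_\sigma] = \bigoplus_{\tau \preceq \sigma} J_\tau,
\qquad \text{where } \
J_\tau = \bigotimes_{\rho \in \tau(1)} (1-x_\rho)\Z[x_\rho^{\pm 1}].
$$
Here $J_\tau = \Z$ for the zero cone. Restriction to a face $\sigma'$
is the projection onto the summands with $\tau \preceq \sigma'$.

For a subfan $\Lambda$, define
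$$
\cA_q(\Lambda) = \bigoplus_{\tau \in \Lambda} K_q(k) \otimes_\Z J_\tau,
$$
with the projections as restriction maps. This is a flasque sheaf,
since a section is just an arbitrary choice of one element at each
point of $\Lambda$. By Theorem \ref{Affine}, we have
$K_q^T(U_\sigma) \cong \cA_q(\langle \sigma \rangle)$, compatibly with
restriction to faces. So restriction to the charts defines a map of
presheaves
$$
\phi_\Lambda \colon K_q^T(X(\Lambda)) \to
\varprojlim_{\sigma \in \Lambda} \cA_q(\langle \sigma \rangle)
= \cA_q(\Lambda).
$$

We show by induction on $\#\Lambda$ that $\phi_\Lambda$ is bijective
for all $q$. This is already known if $\Lambda$ is empty or of the form
$\langle \sigma \rangle$. Otherwise $\Lambda$ is the union of two
proper subfans $\Lambda_1$ and $\Lambda_2$, and we apply \eqref{MV}
with $Y_i = X(\Lambda_i)$. By induction and the flasqueness of
$\cA_{q+1}$, the first map shown in \eqref{MV} is onto. Hence
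$K_q^T(X(\Lambda))$ is the kernel of the last map. By induction again,
this is the kernel of
$\cA_q(\Lambda_1) \oplus \cA_q(\Lambda_2) \to
\cA_q(\Lambda_1 \cap \Lambda_2)$, which is $\cA_q(\Lambda)$.

This proves the first assertion. The third follows, because
$\cA_q(\Delta) = K_q(k) \otimes_\Z \cA_0(\Delta)$. Finally, $\phi$
identifies \eqref{Cech} with a direct sum of complexes indexed by the
cones $\tau \in \Delta$. The summand for $\tau$ is the augmented
cochain complex, with coefficients in $K_q(k) \otimes_\Z J_\tau$, of
the simplex whose vertices are the maximal cones containing $\tau$.
This simplex is nonempty, so the summand is exact.
\end{proof}

\end{document}
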